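\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hone}{\mathcal{H}^1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A short proof of Friedrich's Korn-Poincar\'e inequality\\[1mm]
for special functions of bounded deformation}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Friedrich's planar Korn-Poincar\'e inequality in $SBD^2$, including its fine bound on the exceptional rectangles: their diameters add up to at most $1+\theta$ times the length of the jump set. The domain is cut, alternately vertically and horizontally, along thin strips which the crack does not block. A rectangle that admits no further cut contains a piece of the crack almost as long as its diagonal. Outside these rectangles the distance of the displacement from one infinitesimal rigid motion is bounded pointwise by the Riesz potential of the elastic strain. The argument rests on one-dimensional slicing and uses neither a density theorem nor a Korn inequality.
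\end{abstract}

\tableofcontents

\section{Introduction}

In the variational theory of brittle fracture \cite{FM}, the energy of a planar, linearly elastic body $\Omega$ with displacement $u$ is comparable to
\[
\int_\Omega |e(u)|^2\,dx+\Hone(J_u),
\]
where $e(u)$ is the elastic strain and $J_u$ is the crack. The energy is finite on the space $SBD^2$, recalled in Appendix \ref{sec:app}. It does not control the opening of the crack, so that $u$ can be expected to be close to an infinitesimal rigid motion only outside an exceptional set. For scalar functions an estimate of this kind follows by truncation \cite{DCL}, but truncation is not compatible with the symmetric gradient. The following substitute is the main theorem of Friedrich's paper \cite{F15}. We write $Q_\mu=(-\mu,\mu)^2$ for $\mu>0$.

\begin{theorem}\label{th:main}
For every $\theta>0$ there is $C=C(\theta)$ with the following property. Given $\eps>0$ and $u\in SBD^2(Q_\mu,\R^2)$, one can find finitely many paraxial rectangles $R_1,\dots,R_n$, a matrix $A\in\R^{2\times2}_{\rm skew}$ and $b\in\R^2$ such that
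\begin{align}
\sum\nolimits_{j=1}^n\diam(R_j)&\le(1+\theta)\big(\Hone(J_u)+\eps^{-1}\|e(u)\|^2_{L^2(Q_\mu)}\big),\label{eq:main1}\\
\|u-(A\,\cdot+b)\|^2_{L^2(\tilde Q\setminus E)}&\le C\mu^2\big(\|e(u)\|^2_{L^2(Q_\mu)}+\eps\Hone(J_u)\big).\label{eq:main2}
\end{align}
Here $E=\bigcup_jR_j$, which satisfies $|E|\le\sum_j(\diam(R_j))^2$, and $\tilde Q=(-\tilde\mu,\tilde\mu)^2$ with $\tilde\mu=\max\{\mu-3\sum_j\diam(R_j),0\}$.
\end{theorem}

The delicate part of the statement is the factor $1+\theta$. Chambolle, Conti and Francfort \cite{CCF} proved a Korn-Poincar\'e inequality in every dimension, with a bound on the volume of the exceptional set only. The inequalities of Friedrich \cite{F17}, of Conti, Focardi and Iurlano \cite{CFI} and of Cagnetti, Chambolle and Scardia \cite{CCS} also control $\nabla u$ and the perimeter of the exceptional set, but they bound this perimeter by an unspecified multiple of the size of $J_u$. A fine bound on the added crack length, for a partition of the domain, was obtained by Friedrich and Solombrino \cite{FS} as a refinement of the long proof of the piecewise Korn inequality in \cite{F18}. The only earlier proof of Theorem \ref{th:main} known to us is the original one. It approximates $u$, covers the crack by small rectangles, and merges these from small to large scales, while keeping track of weights, of several kinds of neighborhoods and of trace estimates on every rectangle.

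The purpose of this note is to prove Theorem \ref{th:main} in a few pages. We go from large to small scales and never modify $u$ or its jump set. The exceptional rectangles arise from a stopping rule. They are disjoint and each is paid for by the crack inside it, so that nothing has to be merged. The result is in fact a pointwise estimate on the whole square (Theorem \ref{th:point}). The trace estimates for a modification of $u$, which are a further result of \cite{F15}, are not needed and are not reproved here.

Several ingredients have precedents. Lemma \ref{lem:joint} is a weak form of the inequality of \cite{CCF}, and we prove it by the idea of that paper, which is to join most points to a few fixed ones by segments missing the crack. Lemma \ref{lem:beam} uses slices in two almost parallel directions inside a thin strip, a device taken from \cite[Section 6.3]{F15}. Strips containing little crack are selected by averaging in both \cite{F15} and \cite{CFI}. The stopping rule is of Calder\'on-Zygmund type (compare the decomposition into rectangles in \cite{KLS}), and the passage from a chain of sets to a Riesz potential is classical (see \cite{HK}). What we believe to be new is the cutting algorithm, and the observation that it yields both the factor $1+\theta$ and the chains needed for rigidity.

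Section \ref{sec:basic} introduces the basic notions, states the pointwise estimate and derives Theorem \ref{th:main} from it. Section \ref{sec:rigid} contains two rigidity lemmas. In Section \ref{sec:proof} we describe the algorithm and prove the pointwise estimate. The facts about $SBD$ that we quote are listed in Appendix \ref{sec:app}.

\subsection*{Overview of the proof}

\textbf{(A)} A \emph{joint} is a square which contains very little crack. On most of a joint, $u$ is close to a rigid motion.

\smallskip
\textbf{(B)} A \emph{beam} is a thin strip in which the crack blocks at most a fraction $1-\tau$ of the almost longitudinal lines, where $\tau$ is of the order of $\theta$. The remaining lines force the rigid motions of any two joints on the beam to be close.

\smallskip
\textbf{(C)} Given a rectangle with a beam along one side, we cut it along as many well separated perpendicular beams as possible, each meeting the old beam in a joint (see Figure \ref{fig:cut}). Every piece again has a beam along one side, and we repeat the step in the other direction.

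\smallskip
\textbf{(D)} If a piece cannot be cut, then the crack inside it almost spans both its width and its height. Hence the length of this part of the crack is almost at least the diagonal. These pieces are the exceptional rectangles.

\smallskip
\textbf{(E)} Almost every other point is the limit of a chain of joints of geometrically decreasing size, in which consecutive joints lie on a common beam. Since the rigid motion of each joint is defined independently of the others, the errors along the chain add up and do not multiply.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\fill[black!13] (0,-0.3) rectangle (9,0.3);
\foreach \t in {2.4,6.3}{
  \fill[black!13] (\t-0.17,0) rectangle (\t+0.17,3);
  \fill[black!45] (\t-0.3,-0.3) rectangle (\t+0.3,0.3);
  \draw[dashed] (\t,0)--(\t,3);
}
\draw[thick] (0,0) rectangle (9,3);
\node[left] at (0,-0.1) {$B$};
\node[left] at (0,2.6) {$R$};
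\node[above] at (2.4,3) {$T_t$};
\node[below] at (2.4,-0.3) {$P_t$};
\node at (4.35,1.6) {$R'$};
\end{tikzpicture}
\caption{\small One cutting step. The new beam $T_t$ meets the old beam $B$ in the joint $P_t$. The piece $R'$ will next be cut horizontally, with $T_t$ in the role of $B$.}\label{fig:cut}
\end{figure}

\section{Basic notions and main pointwise estimate}\label{sec:basic}

\subsection{Basic notions}

All rectangles are open and paraxial. We denote by $d(R)$ the diameter of a rectangle $R$ and by $s(R)$ the length of its shorter side. A \emph{rigid motion} is a map $a(x)=Ax+b$ with $A\in\R^{2\times2}_{\rm skew}$. It satisfies $(a(x)-a(y))\cdot(x-y)=0$ for all $x,y$. We write $Q=Q_\mu$, fix a Borel representative of $u\in SBD(Q,\R^2)$, and let $\nu=(\nu_1,\nu_2)$ be a unit normal of $J_u$.

\smallskip
\textbf{Parameters.} Given $\theta>0$ we set
\begin{equation}\label{eq:par}
\tau=\min\Big\{\frac{\theta}{12},\frac1{20}\Big\},\qquad \eta=\frac{\tau^2}{1000},\qquad \delta=\eta\tau^3,\qquad \Lambda=\frac{2}{\delta\tau}.
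\end{equation}
The letter $C$ stands for constants depending only on $\theta$.

\smallskip
\textbf{Surface measures.} For Borel sets $D\subset Q$ let
\[
\lambda(D)=\Hone(J_u\cap D),\qquad \lambda_i(D)=\int_{J_u\cap D}(|\nu_i|+\tau)\,d\Hone,\quad i=1,2.
\]
Then $\tau\lambda\le\lambda_i\le(1+\tau)\lambda$. The measure $\lambda_2$ will count the crossings of $J_u$ with almost vertical lines, and $\lambda_1$ those with almost horizontal lines.

\smallskip
\textbf{Joints and beams.} A \emph{joint} is a square $P\subset Q$ of side $r$ with $\lambda(P)\le\eta r$. A \emph{vertical beam} of \emph{width} $\rho$ is a rectangle $B=I\times H\subset Q$ with
\[
|I|=\rho\le|H|,\qquad \lambda_2(B)\le(1-\tau)\rho.
\]
Its \emph{sections} are the rectangles $I\times H'$, where $H'\subset H$ is a nonempty open interval. Horizontal beams and their sections are defined by exchanging the axes, with $\lambda_1$ in place of $\lambda_2$. Every beam $B$ of width $\rho$ satisfies $\lambda(B)\le\rho/\tau$.

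\smallskip
\textbf{Slicing.} A set of lines parallel to a unit vector $\xi$ is measured by the length of its trace on $\xi^\perp$. We use the following standard consequence of the slicing theorem, proved in Appendix \ref{sec:app}.

\begin{lemma}\label{lem:slice}
Let $U\subset Q$ be a rectangle, $\xi$ a unit vector and $\gamma>0$. Outside a set of lines of measure at most $\int_{J_u\cap U}|\nu\cdot\xi|\,d\Hone+\gamma$, each line $L$ parallel to $\xi$ satisfies
\begin{equation}\label{eq:slice}
|(u(x)-u(y))\cdot\xi|\le\frac1\gamma\int_U|e(u)|
\end{equation}
for all $x,y\in L\cap U$ outside an $\Hone$-negligible subset of $L$.
\end{lemma}

\subsection{Main pointwise estimate}

\begin{theorem}\label{th:point}
Let $\theta>0$ and let $u\in SBD(Q,\R^2)$ satisfy $\Hone(J_u)\le\mu$. Then there are at most countably many pairwise disjoint rectangles $R_j\subset Q$ with
\begin{equation}\label{eq:point1}
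d(R_j)\le(1+\theta)\,\Hone(J_u\cap R_j)
\end{equation}
and a rigid motion $a$ such that, with $C=C(\theta)$,
\begin{equation}\label{eq:point2}
|u(x)-a(x)|\le C\int_Q\frac{|e(u)(y)|}{|x-y|}\,dy\qquad\text{for a.e. }x\in Q\setminus\bigcup\nolimits_jR_j.
\end{equation}
\end{theorem}

\begin{rem}
(i) The rectangles depend on $u$ only through the set $J_u$.

(ii) In Theorem \ref{th:point} the factor $1+\theta$ cannot be replaced by a number smaller than $1$. Let $u$ be a nonzero constant on a small triangle at a corner of $Q$, with hypotenuse of length $\ell$, and let $u=0$ elsewhere. Then \eqref{eq:point2} forces the rectangles to cover the triangle up to a null set. Projection onto the hypotenuse gives $\sum_jd(R_j)\ge\ell=\Hone(J_u)$.
\end{rem}

\subsection{Proof of the Korn-Poincar\'e inequality}

\begin{proof}[Proof of Theorem \ref{th:main}]
The bound on $|E|$ holds for any family of rectangles. If $\Hone(J_u)>\mu$, we take a single square of diameter $\mu/3$. Then \eqref{eq:main1} holds and $\tilde Q$ is empty.

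Otherwise, let $(R_j)_j$ and $a$ be given by Theorem \ref{th:point}. As the rectangles are disjoint, $\sum_jd(R_j)\le(1+\theta)\Hone(J_u)$, so that every subfamily satisfies \eqref{eq:main1}. Since $\int_{|z|<3\mu}|z|^{-1}\,dz=6\pi\mu$, Young's inequality and \eqref{eq:point2} give
\[
\|u-a\|_{L^2(Q\setminus\bigcup_jR_j)}\le C\mu\|e(u)\|_{L^2(Q)}.
\]
If the family is finite (or empty), this implies \eqref{eq:main2}. If it is infinite, then $\Hone(J_u)>0$. Because $u\in L^2(Q,\R^2)$, we can then choose $n$ so large that the integral of $|u-a|^2$ over $\bigcup_{j>n}R_j$ is at most $\mu^2\eps\Hone(J_u)$. Now \eqref{eq:main2} holds for $R_1,\dots,R_n$.
\end{proof}

\section{Rigidity of joints and beams}\label{sec:rigid}

\subsection{Joints}

\begin{lemma}\label{lem:joint}
For each joint $P$ of side $r$ there is a rigid motion $a_P$ such that
\[
|u-a_P|\le\frac Cr\int_P|e(u)|
\]
on $P$ outside a set of measure at most $\frac{\tau^2}{16}|P|$.
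\end{lemma}

\begin{proof}
By scaling we may assume $r=1$. Let $M=\eta^{-1}\int_P|e(u)|$ and call $(x,y)\in P\times P$ \emph{bad} if
\[
|(u(x)-u(y))\cdot(x-y)|>M|x-y|.
\]
For fixed $z\neq0$ we apply Lemma \ref{lem:slice} with $\xi=z/|z|$ and $\gamma=\eta$. Up to a null set, the points $x$ for which $(x,x+z)$ is bad lie on a set of lines of measure at most $2\eta$. Hence they occupy an area of at most $2\sqrt2\,\eta\le3\eta$. Integrating over $z\in(-1,1)^2$, we see that the bad pairs have measure at most $12\eta$.

Let $N(p)$ be the set of $x$ such that $(p,x)$ is bad. By Chebyshev's inequality the set $G=\{p\in P:|N(p)|\le24\eta\}$ has measure at least $\frac12$. Pick $p\in G$. As $24\eta+\frac\pi{16}<\frac12$, there is $q\in G\setminus N(p)$ with $|p-q|\ge\frac14$. Choose the translation and the rotation of $a_P$ in such a way that $v=u-a_P$ vanishes at $p$ and $v(q)$ is parallel to $q-p$. The functions $u$ and $v$ have the same bad pairs. Therefore $|v(q)|\le M$, and each $x\in P\setminus(N(p)\cup N(q))$ satisfies
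\[
|v(x)\cdot(x-p)|\le M|x-p|,\qquad |v(x)\cdot(x-q)|\le2M|x-q|.
\]
By Cramer's rule,
\[
|\det(x-p,x-q)|\,|v(x)|\le3M|x-p||x-q|\le6M.
\]
The modulus of the determinant is at least $\eta/4$ unless $x$ is within distance $\eta$ of the line through $p$ and $q$, and this excludes an area of at most $3\eta$. Thus $|v|\le24M/\eta$ outside a set of measure at most $51\eta\le\tau^2/16$.
\end{proof}

\subsection{Beams}

\begin{lemma}\label{lem:beam}
Let $B$ be a beam of width $\rho$, contained in a rectangle $R$ with $d(R)\le\Lambda\rho$, and let $M\ge\rho^{-1}\int_B|e(u)|$. Suppose that $S_1,S_2$ are sections of $B$ and $a_1,a_2$ are rigid motions with
\[
|\{x\in S_i:|u(x)-a_i(x)|>M\}|\le\frac\tau8|S_i|,\qquad i=1,2.
\]
Then $|a_1-a_2|\le CM$ on $R$.
\end{lemma}

\begin{proof}
We may assume that $B=(0,\rho)\times(0,h)$ is vertical, with $\rho\le h\le\Lambda\rho$. Put $v=a_1-a_2$. Let $\sigma$ be one of the two numbers $0$ and $\frac{\tau\rho}{4h}$, and set $\zeta=(\sigma,1)$, $\xi=\zeta/|\zeta|$. For $0<t<(1-\frac\tau4)\rho$ the line $L_t=(t,0)+\R\zeta$ crosses $B$ from bottom to top. The measure of a set of parameters $t$ is $|\zeta|$ times the measure of the corresponding set of lines.

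We apply Lemma \ref{lem:slice} in $B$ with $\gamma=\frac{\tau\rho}{4|\zeta|}$ and discard the exceptional lines. Since $|\nu\cdot\zeta|\le|\nu_2|+\tau$, their parameters have measure at most
\[
\lambda_2(B)+\tfrac\tau4\rho\le\big(1-\tfrac{3\tau}4\big)\rho.
\]
For $i=1,2$ we also discard those $t$ for which $|u-a_i|>M$ almost everywhere on $L_t\cap S_i$. By Fubini's theorem this removes a set of measure at most $\frac\tau8\rho$ for each $i$. The remaining parameters have measure at least $\frac\tau4\rho$.

For a remaining $t$ there are points $y_i\in L_t\cap S_i$ with $|u(y_i)-a_i(y_i)|\le M$ and $|(u(y_1)-u(y_2))\cdot\xi|\le8M/\tau$. As $a_1\cdot\xi$ and $a_2\cdot\xi$ are constant on $L_t$, it follows that
\[
|v(t,0)\cdot\xi|=|(a_1(y_1)-a_2(y_2))\cdot\xi|\le2M+8M/\tau.
\]
The affine function $t\mapsto v(t,0)\cdot\xi$ is thus bounded by $CM$ on a subset of $[0,\rho]$ of measure at least $\frac\tau4\rho$. With a larger $C$, it is bounded by $CM$ on all of $[0,\rho]$. This holds for both values of $\sigma$, which differ by at least $\frac{\tau}{4\Lambda}$. Hence $|v|\le CM$ at $(0,0)$ and at $(\rho,0)$. As $v$ is a rigid motion, we get $|\nabla v|\le CM/\rho$, and the claim follows from $d(R)\le\Lambda\rho$.
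\end{proof}

\section{Proof of the pointwise estimate}\label{sec:proof}

\subsection{Cutting algorithm}

\textbf{Cells.} A \emph{cell} is a pair $(R,B)$ consisting of a rectangle $R=I\times H\subset Q$ and a horizontal beam $B=I\times K$, such that the midpoint of $K$ lies in $\overline H$ and
\begin{equation}\label{eq:cell}
\tau\le\frac{|H|}{|I|}\le\frac1\tau,\qquad \delta s(R)\le|K|\le\frac{\delta s(R)}\tau.
\end{equation}
The same configuration with the axes exchanged is also called a cell. We describe the cutting step for horizontal $B$. For vertical $B$ the roles of the axes, and of $\lambda_1$ and $\lambda_2$, are exchanged.

\smallskip
\textbf{Cuts.} Write $h=|H|$, $r=|K|$ and $\rho=\delta s(R)$. By \eqref{eq:par} and \eqref{eq:cell},
\begin{equation}\label{eq:sizes}
\tau r\le\rho\le r\le\eta\tau^2h,\qquad d(R)\le2s(R)/\tau=\Lambda\rho.
\end{equation}
For $t\in I$ with $\dist(t,\partial I)\ge\tau h$ consider
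\[
T_t=\big(t-\tfrac\rho2,t+\tfrac\rho2\big)\times H\subset R,\qquad P_t=\big(t-\tfrac r2,t+\tfrac r2\big)\times K\subset B.
\]
The square $P_t$ is a section of $B$. Since $|K\cap H|\ge r/2$ and $\rho\ge\tau r$, we have
\begin{equation}\label{eq:overlap}
|P_t\cap T_t|\ge\tfrac\tau2|P_t|.
\end{equation}
We call such a $t$ \emph{admissible} if $T_t$ is a vertical beam and $P_t$ is a joint. In this case $P_t\cap T_t$ is a section of $T_t$.

Choose a maximal set $F$ of admissible points with mutual distances at least $\tau h$. It is finite. If $F=\emptyset$, the cell is \emph{terminal}. Otherwise we cut $R$ along the segments $\{t\}\times H$, $t\in F$. For each component $I'$ of $I\setminus F$ we select an endpoint $t\in F$ of $I'$ and call $(I'\times H,T_t)$ a \emph{child} of $(R,B)$.

\begin{lemma}\label{lem:cut}
Let $I'$ be a component of $I\setminus F$ and let $R'=I'\times H$. (For a terminal cell, $R'=R$.)
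\begin{itemize}
\item[(i)] We have $\lambda_2(R')\ge|I'|-4\tau d(R')$.
\item[(ii)] If $F\ne\emptyset$, the child $(R',T_t)$ is a cell and $d(R')\le\kappa\,d(R)$, where $\kappa=(1-\tau^4/4)^{1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) As $F$ is maximal, the set $I''=\{t\in I':\dist(t,\partial I')\ge\tau h\}$ contains no admissible point. So each $t\in I''$ satisfies $\lambda_2(T_t)>(1-\tau)\rho$ or $\lambda(P_t)>\eta r$. Since $T_t\subset R'$ for $t\in I''$ and $B$ is a beam, Fubini's theorem gives
\[
\int_{I''}\lambda_2(T_t)\,dt\le\rho\,\lambda_2(R'),\qquad \int_{I''}\lambda(P_t)\,dt\le r\,\lambda(B)\le\frac{r^2}\tau.
\]
By Chebyshev's inequality and \eqref{eq:sizes},
\[
|I'|-2\tau h\le|I''|\le\frac{\lambda_2(R')}{1-\tau}+\frac r{\eta\tau}\le\frac{\lambda_2(R')}{1-\tau}+\tau h.
\]
Hence $\lambda_2(R')\ge(1-\tau)(|I'|-3\tau h)\ge|I'|-4\tau d(R')$.

(ii) By construction $\tau h\le|I'|\le|I|-\tau h\le h/\tau$. This gives the first condition in \eqref{eq:cell} for $R'$. It also gives $\tau s(R)\le s(R')\le s(R)$, which is the second condition because $T_t$ has width $\delta s(R)$. Moreover $t\in\overline{I'}$, so the child is a cell. Finally $d(R')^2\le d(R)^2-\tau^2h^2$, and $h\ge s(R)\ge\tau d(R)/2$ by \eqref{eq:sizes}.
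\end{proof}

\subsection{Proof of Theorem \ref{th:point}}

\textbf{Step 1: The cells.} The square $Q$ contains at least $\frac3{4\delta}$ disjoint strips $(-\mu,\mu)\times K$ with $|K|=2\delta\mu$. As $\lambda_1(Q)\le(1+\tau)\mu$, one of them, called $B^0$, satisfies
\[
\lambda_1(B^0)\le\tfrac43(1+\tau)\delta\mu\le(1-\tau)\,2\delta\mu.
\]
So $B^0$ is a horizontal beam and $(Q,B^0)$ is a cell. It is not terminal by Lemma \ref{lem:cut}(i), because $\lambda_2(Q)\le(1+\tau)\mu<2\mu-4\tau d(Q)$.

We cut this cell, then its children, and so on. Let $(R_j)_j$ be the rectangles of all terminal cells that occur. They are pairwise disjoint and at most countably many. We also fix one point $t_*$ of the set $F$ of the cell $(Q,B^0)$, and define $a=a_{P_{t_*}}$ by Lemma \ref{lem:joint}.

\smallskip
\textbf{Step 2: Proof of \eqref{eq:point1}.} Let $R=R_j$ have width $w$, height $h$ and diameter $d$. Its cell is a child, and the direction of cutting alternates. Thus Lemma \ref{lem:cut}(i) applies to $R$ in both directions, once for the parent and once for the terminal cell itself:
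\[
w\le\lambda_2(R)+4\tau d,\qquad h\le\lambda_1(R)+4\tau d.
\]
Multiply these inequalities by $w/d$ and $h/d$, respectively, and add them. Since $\frac wd|\nu_2|+\frac hd|\nu_1|\le1$ and $w+h\le\frac32d$, we obtain
\[
d\le(1+2\tau)\lambda(R)+6\tau d.
\]
As $\tau\le\frac1{20}$, this yields $d\le(1+12\tau)\lambda(R)\le(1+\theta)\lambda(R)$.

\smallskip
\textbf{Step 3: Proof of \eqref{eq:point2}.} Let $x\in Q\setminus\bigcup_jR_j$ be a Lebesgue point of $u$ which lies on none of the countably many cuts. Then there is an infinite sequence of cells $(R^k,B^k)$, $k\ge0$, starting with $(Q,B^0)$, such that $x\in R^k$ and each cell is a child of the preceding one. Let $\rho_k$ be the width of $B^k$, put $R^{-1}=Q$, and set
\[
d_k=d(R^k),\qquad m_k=\frac1{\rho_k}\int_{B^k}|e(u)|.
\]
By \eqref{eq:sizes}, Lemma \ref{lem:cut}(ii) and the choice of $B^0$, for all $k\ge0$ we have
\begin{equation}\label{eq:chain}
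B^k\subset R^{k-1},\qquad d_{k-1}\le\Lambda\rho_k,\qquad d_{k+1}\le\kappa d_k.
\end{equation}

The beam $B^{k+1}$ equals $T_t$ for an admissible point $t$ of the cell $(R^k,B^k)$. Let $P^k=P_t$ be the corresponding joint and let $a_k=a_{P^k}$. As $P^k\subset B^k$ has side $\rho_k$, Lemma \ref{lem:joint} gives
\[
|u-a_k|\le Cm_k\quad\text{on }P^k\setminus Z^k,\qquad\text{where }|Z^k|\le\tfrac{\tau^2}{16}|P^k|.
\]
Both $P^k\cap B^{k+1}$ and $P^{k+1}$ are sections of $B^{k+1}$. By \eqref{eq:overlap}, the set $Z^k$ fills at most a fraction $\tau/8$ of the first, and $Z^{k+1}$ fills at most this fraction of the second. Hence Lemma \ref{lem:beam}, applied to $B^{k+1}\subset R^k$, shows
\[
|a_k-a_{k+1}|\le C(m_k+m_{k+1})\quad\text{on }R^k.
\]
In the same way, the sections $P_{t_*}$ and $P^0$ of $B^0$ give $|a-a_0|\le Cm_0$ on $Q$.

For $n\ge1$ we have $P^n\subset R^{n-1}\subset\dots\subset R^0$. Adding the last estimates, we therefore get
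\[
|u-a|\le C\sum\nolimits_{k\ge0}m_k\quad\text{on }P^n\setminus Z^n,
\]
with $C$ independent of $n$. The set $P^n\setminus Z^n$ lies within distance $d_{n-1}$ of $x$ and has measure at least $\frac12\rho_n^2\ge\frac12\Lambda^{-2}d_{n-1}^2$. Since $d_n\to0$ and $x$ is a Lebesgue point, the averages of $|u-a|$ over these sets converge to $|u(x)-a(x)|$. Together with \eqref{eq:chain} this gives
\[
|u(x)-a(x)|\le C\sum_{k\ge0}m_k\le C\sum_{k\ge0}\frac1{d_k}\int_{R^k}|e(u)|=C\int_Q|e(u)(y)|\sum_{k\ge0:\,y\in R^k}\frac1{d_k}\,dy.
\]
If $y\in R^k$, then $d_k\ge|x-y|$. Because $d_{k+1}\le\kappa d_k$, the last sum is at most $(1-\kappa)^{-1}|x-y|^{-1}$. This proves \eqref{eq:point2}.\qed

\appendix
\section{Appendix: Functions of bounded deformation}\label{sec:app}

A function $u\in L^1(Q,\R^2)$ belongs to $SBD(Q,\R^2)$ if its symmetrized distributional derivative is a finite measure of the form
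\[
Eu=e(u)\,\mathcal L^2+[u]\odot\nu\,\Hone|_{J_u}.
\]
Here the jump set $J_u$ is countably $\Hone$-rectifiable and $[u]$ denotes the jump. We write $u\in SBD^2(Q,\R^2)$ if, in addition, $e(u)\in L^2$ and $\Hone(J_u)<\infty$. We quote the following three facts, in which $\xi$ is any unit vector.

\begin{itemize}
\item[(a)] \emph{Slicing} \cite[Theorem 4.5 and Proposition 4.7]{ACD}. For $\Hone$-a.e.\ $z\in\xi^\perp$, the function $t\mapsto u(z+t\xi)\cdot\xi$ is of class $SBV$ on $\{t:z+t\xi\in Q\}$. Its absolutely continuous derivative is $e(u)(z+t\xi)\xi\cdot\xi$, and it jumps only where $z+t\xi\in J_u$.
\item[(b)] \emph{Area formula} \cite[Theorem 2.91]{AFP}. For each Borel set $U\subset Q$,
\[
\int_{\xi^\perp}\#\big(J_u\cap U\cap(z+\R\xi)\big)\,d\Hone(z)=\int_{J_u\cap U}|\nu\cdot\xi|\,d\Hone.
\]
\item[(c)] \emph{Embedding} \cite[Chapter II]{Temam}. $SBD(Q,\R^2)\subset L^2(Q,\R^2)$. This was used only to pass from countably many to finitely many rectangles.
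\end{itemize}

\begin{proof}[Proof of Lemma \ref{lem:slice}]
By (b), the lines parallel to $\xi$ which meet $J_u\cap U$ have measure at most $\int_{J_u\cap U}|\nu\cdot\xi|\,d\Hone$. By Fubini's theorem and Chebyshev's inequality, the lines $L$ with $\int_{L\cap U}|e(u)|\,d\Hone>\gamma^{-1}\int_U|e(u)|$ have measure at most $\gamma$. For almost every other line, (a) shows that $u\cdot\xi$ agrees a.e.\ on the segment $L\cap U$ with an absolutely continuous function whose derivative is bounded in modulus by $|e(u)|$. This gives \eqref{eq:slice}.
\end{proof}

\end{document}
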